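\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}
\newcommand{\T}{\mathfrak{T}_{g}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\mathbb{D}}

\title{Normal differentials and closed continuations\\ of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{quote}
{\bf Abstract.} Let $R_{0}$ be a finite open Riemann surface of positive genus.
Masumoto and Shiba proved that the closed surfaces of the same genus admitting a
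conformal copy of $R_{0}$ form, in Teichm\"uller space, a point or a closed
Lipschitz domain homeomorphic to a ball. We give a short proof. The normals to
this set at a boundary point span a convex cone that contains no line, and none
of them is directed toward another point of the set. The first fact gives the
Lipschitz property. The two together give a flow with respect to which the set
is star-shaped.
\end{quote}

\section{Introduction}
\label{sec:introduction}

By a theorem of Bochner \cite{Bochner}, an open Riemann surface $R_{0}$ of finite
genus $g$ is a subdomain of some closed Riemann surface of genus $g$. For $g>0$
there are in general many such closed surfaces, and one would like to describe
their totality. Heins \cite{Heins} showed that it is bounded when $g=1$. Oikawa
\cite{Oikawa} regarded it as a subset of the Teichm\"uller space and proved it
compact and connected in every genus. Shiba \cite{Shiba} identified it in genus
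one as a hyperbolic disk or a point. Its shape in higher genus was determined,
for finite $R_{0}$, by Masumoto and Shiba \cite{MS}. For the related theory of
extremal embeddings see Ioffe \cite{Ioffe}, Fortier Bourque \cite{FB} and
Kahn-Pilgrim-Thurston \cite{KPT}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{MS}. Let $\T$ be the Teichm\"uller space of genus $g \geqq 1$. Its real
dimension is $2d_{g}$, where $d_{g}=\max\{g,3g-3\}$. Let $R_{0}$ be a marked open
Riemann surface of genus $g$ which is \emph{finite}, that is, has a finitely
generated fundamental group. It is \emph{analytically finite} if it is a closed
Riemann surface with finitely many points removed. Write $\M(R_{0})$ for the set
of those $R \in \T$ into which $R_{0}$ has a conformal embedding homotopically
consistent with the markings (see \S\ref{sec:preliminaries}).

\begin{thm}[Masumoto-Shiba]
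\label{thm:M}
If $R_{0}$ is analytically finite, then $\M(R_{0})$ consists of one point.
Otherwise $\M(R_{0})$ is a closed Lipschitz domain, and is homeomorphic to a
closed ball in $\mathbb{R}^{2d_{g}}$.
\end{thm}

Here a closed Lipschitz domain is the closure of a domain which, in suitable
smooth coordinates near each boundary point, is the region below the graph of a
Lipschitz function. Admitting $K$-quasiconformal embeddings in place of conformal
ones, we obtain sets $\M_{K}(R_{0})$, $K \geqq 1$, with
$\M_{1}(R_{0})=\M(R_{0})$. The second theorem of \cite{MS} comes out of the same
argument.

\begin{thm}[Masumoto-Shiba]
\label{thm:MK}
For $K>1$ the set $\M_{K}(R_{0})$ is a closed domain with $C^{1}$ boundary, and
is homeomorphic to a closed ball in $\mathbb{R}^{2d_{g}}$.
\end{thm}

It is also shown in \cite{MS} that these homeomorphisms can be taken to be
defined on all of $\T$. We recover this in a slightly sharper form, in which one
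homeomorphism serves for all $K \geqq 1$.

\begin{thm}
\label{thm:ambient}
There is a homeomorphism of\/ $\T$ onto $\mathbb{R}^{2d_{g}}$ which, for every
$K \geqq 1$, carries $\M_{K}(R_{0})$ onto the closed ball with center $0$ and
radius $\varepsilon+(\log K)/2$. Here $\varepsilon=0$ if $R_{0}$ is analytically
finite, and $\varepsilon=1$ otherwise.
\end{thm}

The proof in \cite{MS} develops a theory of self-weldings and of extremal length
on $\M(R_{0})$. It shrinks $\M(R_{0})$ to a point by filling the holes of
$R_{0}$, and carries Theorem~\ref{thm:MK} along this deformation by induction. It
then reaches Theorem~\ref{thm:M} by estimating the rate of shrinking. A principal
difficulty there is that several independent quadratic differentials may belong
to one boundary point.

We keep $R_{0}$ fixed and treat all those differentials together. Call a
quadratic differential \emph{normal} if the distance from $\M(R_{0})$ grows with
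unit speed along its Teichm\"uller ray. At a point of $\M(R_{0})$ normality
amounts to positivity along the border of $R_{0}$
(\S\ref{sec:extremal}). Positivity is preserved by sums, so the normal
differentials span a convex cone containing no line. This yields the Lipschitz
property. Next, the differential directed toward a fixed point
$W \in \M(R_{0})$ is never normal, because a normal ray does not come back to
$\M(R_{0})$. By convexity, some vector field points out of $\M(R_{0})$ and at the
same time increases the distance from $W$ (\S\ref{sec:normal}). Its integral
curves issue from $W$ and cross the boundary exactly once, which yields the ball
(\S\ref{sec:geometry}).

Beyond textbook material we use two results: Oikawa's compactness theorem, and
Earle's theorem that the Teichm\"uller distance is differentiable. No result of
\cite{MS} is assumed, and neither extremal length nor the theory of extremal
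embeddings is needed. The further theorems of \cite{MS}, on self-weldings and
measured foliations, are not treated here.

Several ideas are borrowed. Proposition~\ref{prop:extremal} is a variant of
Ioffe's theorem, as corrected and reproved in \cite{FB}. We prove it directly, by
a boundary variation of Hadamard-Schiffer type and the classical length-area
method (cf.\ Bers \cite{Bers}). The rays of normal differentials on the boundary
are the Ioffe rays of \cite[\S9]{MS}, and Lemma~\ref{lem:C1} adapts the two-ball
argument of \cite[\S13]{MS}. That a pointed normal cone gives a Lipschitz
boundary is a principle due to Rockafellar \cite{Rockafellar}. Patching together
vector fields adapted to distance functions is the method of Grove-Shiohama
\cite{GS}. The simplification lies in combining the convexity in
Corollary~\ref{cor:convex} with the separation argument of
Proposition~\ref{prop:outward}.

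\section{Preliminaries}
\label{sec:preliminaries}

In this section we fix notation and state the results we quote. Let
$\dot{\Sigma}_{g}$ be a closed oriented surface of genus $g$ with one point
removed. As in \cite{MS}, a \emph{marking} of a Riemann surface $R$ of genus $g$
is a sense-preserving embedding $\theta:\dot{\Sigma}_{g} \to R$. A
sense-preserving embedding $f$ of $(R,\theta)$ into $(R',\theta')$ is
\emph{homotopically consistent}, or simply \emph{consistent}, if $f \circ \theta$
is homotopic to $\theta'$. Marked closed surfaces, taken up to consistent
conformal homeomorphisms, form the usual Teichm\"uller space $\T$. We omit
markings from the notation.

\begin{lem}
\label{lem:homotopy}
Any two consistent embeddings of $R_{0}$ into the same $R \in \T$ are homotopic.
\end{lem}

\begin{proof}
Topologically $R_{0}$ is a closed surface $\hat{R}_{0}$ of genus $g$ minus
finitely many points. Let $P \subset R_{0}$ be the image under the marking of a
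compact core of $\dot{\Sigma}_{g}$. It has genus $g$ and one boundary curve, so
its complement in any closed surface of genus $g$ containing it is a disk.
Therefore $\pi_{1}(P) \to \pi_{1}(\hat{R}_{0})$ is onto. For the same reason an
embedding $f:R_{0} \to R$ sends small loops around the ends into the disk
$R \setminus f(P)$, so that $f_{*}$ factors through $\pi_{1}(\hat{R}_{0})$. Thus
$f_{*}$ is determined by its restriction to $\pi_{1}(P)$, which consistency
prescribes up to conjugation. Since $R$ is aspherical, the lemma follows.
\end{proof}

We recall some standard facts (see \cite{Gardiner,IT}). Let $d_{T}$ be the
Teichm\"uller distance. For $R \in \T$ and a Beltrami differential $\mu$ on $R$
with $\|\mu\|_{\infty}<1$, let $R^{\mu} \in \T$ be the same marked surface with
the conformal structure defined by $\mu$. The mapping $\mu \mapsto R^{\mu}$ is
holomorphic. Its derivative at $0$ identifies the real cotangent space at $R$
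with the space $A(R)$ of holomorphic quadratic differentials, through the pairing
\[
\langle \psi,\mu \rangle=\re\iint_{R} \psi\mu\,dx\,dy.
\]
We call $\psi \in A(R)$ a \emph{unit} differential if
$\|\psi\|:=\iint_{R}|\psi|=1$. Its \emph{Teichm\"uller ray} is
\[
r_{R}[\psi](t)=R^{(\tanh t)|\psi|/\psi}, \qquad t \geqq 0.
\]
The identity mapping of $R$ onto $r_{R}[\psi](t)$ is the \emph{Teichm\"uller
mapping}. It has the form $x+iy \mapsto e^{2t}x+iy$ in natural parameters of
$\psi$ and of a holomorphic \emph{terminal} differential of norm $e^{2t}$. The
part of a Teichm\"uller ray beyond any of its points is again a Teichm\"uller
ray.

Teichm\"uller's theorem says that $d_{T}(R,r_{R}[\psi](t))=t$ and that
$t\psi \mapsto r_{R}[\psi](t)$ is a homeomorphism of $A(R)$ onto $\T$. In
particular, closed balls in $\T$ are compact. For $S \neq R$ let $Q_{R}[S]$ be
the unit differential on $R$ whose ray passes through $S$.

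\begin{prop}[Earle \cite{Earle}]
\label{prop:Earle}
The function $d_{T}$ is $C^{1}$ at every pair $(R,S)$ with $R \neq S$, and the
differential of $d_{T}(\,\cdot\,,S)$ at $R$ equals $-Q_{R}[S]$. In particular,
$Q_{R}[S]$ depends continuously on $(R,S)$.
\end{prop}

\begin{prop}[Oikawa \cite{Oikawa}]
\label{prop:Oikawa}
The set $\M(R_{0})$ is nonempty and compact.
\end{prop}

From now on we write $\M=\M(R_{0})$ and $\delta(R)=d_{T}(R,\M)$. The function
$\delta$ is $1$-Lipschitz. The next observation is also found in
\cite[\S9]{MS}.

\begin{lem}
\label{lem:neighborhood}
$\M_{K}(R_{0})=\{R \in \T \mid \delta(R) \leqq (\log K)/2\}$.
\end{lem}

\begin{proof}
Given a consistent $K$-quasiconformal embedding $f:R_{0} \to R$, let $\mu$ be the
Beltrami differential of $f^{-1}$, extended by zero to $R$. Then
$f:R_{0} \to R^{\mu}$ is conformal, so $R^{\mu} \in \M$, and
$d_{T}(R,R^{\mu}) \leqq (\log K)/2$. For the converse, embed $R_{0}$ conformally
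into a point of $\M$ nearest to $R$ and compose with the Teichm\"uller mapping
onto $R$.
\end{proof}

Being finite, $R_{0}$ is obtained by deleting finitely many points from the
interior of a compact Riemann surface $\breve{R}_{0}$. The border
$\partial\breve{R}_{0}$ is empty exactly when $R_{0}$ is analytically finite.
Conformal embeddings into closed surfaces extend over punctures, so restoring
the deleted points does not change $\M$.

If the border is empty, then $\M=\{\breve{R}_{0}\}$, and
Lemma~\ref{lem:neighborhood} shows that $\M_{K}(R_{0})$ is the closed ball of
radius $(\log K)/2$ about this point. All three theorems then follow from
Teichm\"uller's theorem and Proposition~\ref{prop:Earle}. \emph{We therefore
assume in the rest of the paper that $\partial\breve{R}_{0} \neq \varnothing$
and that $R_{0}$ is the interior of $\breve{R}_{0}$.}

\section{An extremal property of closed continuations}
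\label{sec:extremal}

The aim of this section is to decide which Teichm\"uller rays leave $\M$ with
unit speed.

\begin{defn}[tight embedding]
Let $R \in \M$ and $\psi \in A(R) \setminus \{0\}$. A consistent conformal
embedding $\iota:R_{0} \to R$ is \emph{$\psi$-tight} if
$R \setminus \iota(R_{0})$ has area zero and the pull-back $\iota^{*}\psi$
extends analytically to $\partial\breve{R}_{0}$ and is nonnegative along it.
\end{defn}

\begin{prop}
\label{prop:extremal}
Let $R \in \M$, let $\iota:R_{0} \to R$ be any consistent conformal embedding,
and let $\psi \in A(R)$ be a unit differential. The following are equivalent.
\begin{enumerate}
\item $\delta(r_{R}[\psi](t))=t$ for some $t>0$.
\item $\iota$ is $\psi$-tight.
\item $\delta(r_{R}[\psi](t))=t$ for all $t \geqq 0$.
\end{enumerate}
\end{prop}

Plainly (iii) implies (i). We prove the other two implications in turn, writing
$\varphi=\iota^{*}\psi$.

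\begin{proof}[Proof that\/ {\rm (i)} implies\/ {\rm (ii)}]
By (i) the function $d_{T}(\,\cdot\,,r_{R}[\psi](t))$ attains its minimum over
$\M$ at $R$, and its differential there is $-\psi$. Hence, if
$\mu_{s}=s\nu+o(s)$ in $L^{\infty}$ as $s \to +0$ and $R^{\mu_{s}} \in \M$, then
\begin{equation}
\label{eq:variation}
\langle \psi,\nu \rangle \leqq 0.
\end{equation}

First let $\nu=|\psi|/\psi$ on $E:=R \setminus \iota(R_{0})$ and $\nu=0$
elsewhere. Since $\iota$ is still conformal as a mapping into $R^{s\nu}$,
inequality~\eqref{eq:variation} gives $\iint_{E}|\psi| \leqq 0$. Thus $E$ has
area zero.

Next we vary the border. Let $\D$ be the unit disk and $\D^{+}$ its open upper
half. Identify a neighborhood of a given border point of $\breve{R}_{0}$
conformally with $\D^{+} \cup (-1,1)$, and write $\varphi=\varphi(z)\,dz^{2}$.
The function $\varphi(z)$ is integrable on $\D^{+}$. Take a complex-valued
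$v \in C_{c}^{\infty}(\D)$ with $\im v \geqq 0$ on $(-1,1)$. For small $s>0$ the
mapping $f_{s}(z)=z+sv(z)$ is a diffeomorphism of $\D$. If $C$ is a Lipschitz
constant of $v$, then $\im f_{s}(z) \geqq (1-Cs)\im z>0$ on $\D^{+}$. Extended by
the identity, $f_{s}|_{\D^{+}}$ is therefore an embedding of $R_{0}$ into itself,
homotopic to the identity.

The Beltrami coefficient of $f_{s}^{-1}$ is $-sv_{\bar{z}}+O(s^{2})$, uniformly
on $\D$. Restrict it to $\D^{+}$, transport it to $R$ by $\iota$, and extend it
by zero to obtain $\mu_{s}$. Then $\iota \circ f_{s}:R_{0} \to R^{\mu_{s}}$ is a
consistent conformal embedding, and \eqref{eq:variation} becomes
\begin{equation}
\label{eq:border}
\re\iint_{\D^{+}} \varphi\,v_{\bar{z}}\,dx\,dy \geqq 0.
\end{equation}
If $v$ is real on $(-1,1)$, then equality holds, since $-v$ is admissible too.

Extend $\varphi$ to the lower half disk by
$\varphi(z)=\overline{\varphi(\bar{z})}$. For $w \in C_{c}^{\infty}(\D)$ the
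function $v(z)=w(z)+\overline{w(\bar{z})}$ is real on $(-1,1)$, whence
\[
\re\iint_{\D} \varphi\,w_{\bar{z}}\,dx\,dy
=\re\iint_{\D^{+}} \varphi\,v_{\bar{z}}\,dx\,dy=0.
\]
Applying this to $iw$ as well, we see from Weyl's lemma that $\varphi$ extends
holomorphically to $\D$. By symmetry it is real on $(-1,1)$. Stokes' formula now
turns \eqref{eq:border} into $\int_{-1}^{1} \varphi \im v\,dx \geqq 0$ for all
admissible $v$. Hence $\varphi \geqq 0$ on $(-1,1)$.
\end{proof}

\begin{proof}[Proof that\/ {\rm (ii)} implies\/ {\rm (iii)}]
Fix $t>0$, and set $S=r_{R}[\psi](t)$ and $K=e^{2t}$. Let $f_{0}:R_{0} \to S$ be
$\iota$ followed by the Teichm\"uller mapping. Given $R' \in \M$, let
$f:R_{0} \to S$ be a consistent conformal embedding into $R'$ followed by the
Teichm\"uller mapping of $R'$ onto $S$. Then $f$ is smooth off a finite set and
has dilatation $K'=e^{2d_{T}(R',S)}$. It suffices to prove $K' \geqq K$.

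Give $R_{0}$ the flat metric of $\varphi$, and $S$ that of the terminal
differential of $\psi$. Their areas are $1$, by tightness, and $K$. Let $\Omega$
be the set of horizontal unit tangent vectors of $R_{0}$ at points where
$\varphi \neq 0$. It is a double cover of the set of those points, and half the
lifted area is a probability measure $m$ on it. The border consists of
horizontal trajectories and zeros of $\varphi$. Hence a horizontal trajectory in
$R_{0}$ continues forever within $R_{0}$ unless it runs into one of the finitely
many zeros on $\breve{R}_{0}$, and only finitely many trajectories do so. The
horizontal flow $\tau_{s}$ on $\Omega$ is thus defined for all $s$ off a null
set. It preserves $m$, being a translation in natural parameters.

By Lemma~\ref{lem:homotopy} there is a homotopy from $f_{0}$ to $f$. For
$\xi \in \Omega$ based at $p$, let $\Delta(\xi)$ be the infimum of the lengths of
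paths in $S$ homotopic, with endpoints fixed, to the track of $p$. This is a
finite continuous function. Let $\lambda(\xi)$ be the length of $df(\xi)$. The
mapping $f_{0}$ sends a horizontal segment of length $L$ to a horizontal segment
of length $KL$, and the latter is shortest in its homotopy class with fixed
endpoints (Strebel \cite[\S16]{Strebel}). Therefore
\[
\int_{0}^{L} \lambda(\tau_{s}\xi)\,ds \geqq KL-\Delta(\xi)-\Delta(\tau_{L}\xi)
\]
for almost every $\xi$. As the left side is nonnegative, the inequality persists
when $\Delta$ is replaced by $\min\{\Delta,KL\}$. Dividing by $L$ and
integrating, we get
\[
\int_{\Omega} \lambda\,dm \geqq K-2\int_{\Omega} \min\{\Delta/L,K\}\,dm.
\]
The last integral tends to $0$ as $L \to \infty$ by dominated convergence.
Finally, $\lambda^{2} \leqq K'J$ almost everywhere, where $J$ is the Jacobian of
$f$ in the two flat metrics. Since $f$ is injective,
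\[
K^{2} \leqq \Bigl(\int_{\Omega} \lambda\,dm\Bigr)^{2}
\leqq \int_{\Omega} \lambda^{2}\,dm \leqq K'\int_{\Omega} J\,dm \leqq K'K.
\qedhere
\]
\end{proof}

The point of the proposition is that a single embedding $\iota$ tests every
$\psi$, and that the test is compatible with addition.

\begin{cor}
\label{cor:convex}
Let $R \in \M$, and let $\psi_{1},\dots,\psi_{k} \in A(R)$, $k \geqq 1$, be unit
differentials satisfying\/ {\rm (iii)}. If $a_{1},\dots,a_{k}>0$, then
$\psi=\sum_{j} a_{j}\psi_{j}$ is nonzero, and $\psi/\|\psi\|$ satisfies\/
{\rm (iii)}.
\end{cor}

\begin{proof}
Fix a consistent conformal embedding $\iota:R_{0} \to R$. It is $\psi_{j}$-tight
for every $j$. Thus $\iota^{*}\psi \geqq a_{1}\iota^{*}\psi_{1} \geqq 0$ along
the border, where $\iota^{*}\psi_{1}$ has only finitely many zeros. As the border
is nonempty, $\psi \neq 0$, and $\iota$ is $\psi$-tight.
\end{proof}

\section{Normal differentials and outward vectors}
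\label{sec:normal}

We now study the function $\delta$. The surface $R_{0}$ enters the remaining
arguments only through the implication from (i) to (iii) in
Proposition~\ref{prop:extremal}, through Corollary~\ref{cor:convex}, and through
the compactness of $\M$.

\begin{defn}[normal differential, outward vector]
Let $R \in \T$. A unit differential $\psi \in A(R)$ is \emph{normal} if
\[
\delta(r_{R}[\psi](t))=\delta(R)+t \quad \text{for all } t \geqq 0.
\]
Let $N(R)$ be the set, possibly empty, of normal differentials at $R$. A tangent
vector $v$ to $\T$ at $R$ is \emph{outward} if $\langle \psi,v \rangle>0$ for all
$\psi \in N(R)$.
\end{defn}

\begin{lem}
\label{lem:closed}
If $R_{k} \to R$ and $\psi_{k} \in N(R_{k})$ for $k=1,2,\dots$, then a
subsequence of $\{\psi_{k}\}$ converges in the cotangent bundle to an element of
$N(R)$. Consequently, $N(R)$ is compact, and the outward vectors form an open
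subset of the tangent bundle.
\end{lem}

\begin{proof}
For each $t>0$ the points $S_{k}(t)=r_{R_{k}}[\psi_{k}](t)$ form a bounded
sequence, and $\psi_{k}=Q_{R_{k}}[S_{k}(t)]$. Pass to a subsequence for which
$S_{k}(1)$ converges. By Proposition~\ref{prop:Earle}, $\psi_{k}$ then converges
to a unit differential $\psi \in A(R)$. Any accumulation point $S$ of
$\{S_{k}(t)\}$ satisfies $d_{T}(R,S)=t$, $Q_{R}[S]=\psi$ and
$\delta(S)=\delta(R)+t$. Hence $\psi$ is normal.

If vectors $v_{k}$ converge to $v$ and $\langle \psi_{k},v_{k} \rangle \leqq 0$
with $\psi_{k}$ normal, then $\langle \psi,v \rangle \leqq 0$ for a normal limit
$\psi$. So the vectors that are not outward form a closed set.
\end{proof}

\begin{lem}
\label{lem:C1}
The function $\delta$ is $C^{1}$ on $\T \setminus \M$, and $N(S)=\{d\delta_{S}\}$
for $S \not\in \M$. Moreover, $N(R) \neq \varnothing$ for $R \in \partial\M$.
\end{lem}

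\begin{proof}
Let $R$ be a point of $\M$ nearest to $S$. The ray from $R$ through $S$ satisfies
(i) of Proposition~\ref{prop:extremal}, hence also (iii). Its part beyond $S$
shows that $N(S) \neq \varnothing$. For any $\psi \in N(S)$ set
$S'=r_{S}[\psi](1)$. Then
\[
\delta(S')-d_{T}(\,\cdot\,,S') \leqq \delta \leqq d_{T}(\,\cdot\,,R),
\]
with equality throughout at $S$. Both bounds are $C^{1}$ near $S$. Hence $\delta$
is differentiable at $S$, and its differential is that of the lower bound, namely
$Q_{S}[S']=\psi$. Thus $N(S)=\{d\delta_{S}\}$. The continuity of $d\delta$ and
the last assertion now follow from Lemma~\ref{lem:closed}.
\end{proof}

\begin{prop}
\label{prop:outward}
At every $R \in \T$ there is an outward vector. If $W \in \M$ and $W \neq R$,
then there is an outward vector at $R$ along which $d_{T}(W,\,\cdot\,)$ has a
positive derivative.
\end{prop}

\begin{proof}
The differential of $d_{T}(W,\,\cdot\,)$ at $R$ is $-Q_{R}[W]$. By the separation
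theorem for compact convex sets, it suffices to show that $0$ is not in the
convex hull of $N(R)$, respectively of $N(R) \cup \{-Q_{R}[W]\}$.

Any nonempty sum of positive multiples of elements of $N(R)$ is a positive
multiple of an element of $N(R)$. This is Corollary~\ref{cor:convex} if
$R \in \M$, and is clear from Lemma~\ref{lem:C1} otherwise. Such a sum is
therefore not $0$. Nor is it a positive multiple of $Q_{R}[W]$. For otherwise
$Q_{R}[W]$ would be normal, and we would have
\[
0=\delta(W)=\delta(R)+d_{T}(R,W)>0.
\]
Since also $Q_{R}[W] \neq 0$, both assertions follow.
\end{proof}

\section{Geometric properties of $\M(R_{0})$}
\label{sec:geometry}

In this final section we prove the theorems of \S\ref{sec:introduction}. Set
$n=2d_{g}$, and write points of $\mathbb{R}^{n}$ as $x=(x',x_{n})$. We begin with
the local shape of $\M$.

\begin{prop}
\label{prop:Lipschitz}
Let $v$ be an outward vector at $R \in \partial\M$. There are smooth coordinates
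on a neighborhood $U$ of $R$, centered at $R$ and with
$v=\partial/\partial x_{n}$, and a Lipschitz function $u$ with $u(0)=0$, such
that
\[
\M \cap U=\{x \in U \mid x_{n} \leqq u(x')\}.
\]
\end{prop}

\begin{proof}
Since $N(R) \neq \varnothing$, we have $v \neq 0$. Choose coordinates centered at
$R$ with $v=\partial/\partial x_{n}$. The outward vectors form an open set
invariant under positive scaling. So there are $L,a>0$ such that every vector of
the cone $\Gamma=\{\xi \mid \xi_{n}>L|\xi'|\}$ is outward at every point of the
convex set $U=\{|x'|<a/L,\ |x_{n}|<a\}$. We claim that
\begin{equation}
\label{eq:cone}
x \in \M \cap U, \quad y \in U, \quad x-y \in \Gamma
\quad \Longrightarrow \quad y \in \M.
\end{equation}
If not, follow the segment from $y$ toward $x$ until it first meets $\M$. On the
way $\delta$ has a positive derivative by Lemma~\ref{lem:C1}, yet it passes from
$\delta(y)>0$ to $0$. This is impossible.

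As $\Gamma$ is open, $y$ in \eqref{eq:cone} is even an interior point of $\M$.
Since $0 \in \partial\M$, it follows that $\M$ includes $U \cap (-\Gamma)$ and is
disjoint from $U \cap \Gamma$. By \eqref{eq:cone} again, each vertical segment of
$U$ meets the closed set $\M$ in an interval $-a<x_{n} \leqq u(x')$, where
$|u(x')| \leqq L|x'|<a$. One more application of \eqref{eq:cone} gives
$u(y') \geqq u(x')-L|x'-y'|$. Hence $u$ is $L$-Lipschitz.
\end{proof}

By Propositions~\ref{prop:outward} and~\ref{prop:Lipschitz}, $\M$ is the region
below a Lipschitz graph near each of its boundary points. Since $\M$ is nonempty
and compact, it has boundary points, and hence interior points.
Proposition~\ref{prop:Lipschitz} also shows that a smooth curve meeting
$\partial\M$ with outward velocity lies in $\Int\M$ just before the meeting and
outside $\M$ just after it.

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
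Fix $W \in \Int\M$, and set $\rho=d_{T}(W,\,\cdot\,)$. Over $\T \setminus \{W\}$
the outward vectors $v$ with $d\rho(v)>0$ form an open set with convex fibers,
and the fibers are nonempty by Proposition~\ref{prop:outward}. A partition of
unity therefore gives a smooth vector field $V$ on $\T \setminus \{W\}$ which is
outward everywhere and satisfies $d\rho(V)>0$.

On each compact shell $\{r_{1} \leqq \rho \leqq r_{2}\}$, $r_{1}>0$, the function
$d\rho(V)$ has a positive lower bound. Hence $\rho$ increases strictly from $0$
to $\infty$ along every maximal integral curve of $V$. By Teichm\"uller's theorem
we may identify $\{\rho=1\}$ homeomorphically with the unit sphere
$\mathbb{S} \subset \mathbb{R}^{n}$. For $\omega \in \mathbb{S}$ and $r>0$ let
$c_{\omega}(r)$ be the point with $\rho=r$ on the integral curve through
$\omega$. By the implicit function theorem, the time the flow takes to reach a
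given value of $\rho$ is continuous in that value and in the starting point. So
$(\omega,r) \mapsto c_{\omega}(r)$ is a homeomorphism of
$\mathbb{S} \times (0,\infty)$ onto $\T \setminus \{W\}$.

The curve $c_{\omega}$ lies in $\Int\M$ for small $r$ and outside $\M$ for large
$r$. Whenever it meets $\partial\M$, it crosses from $\Int\M$ to the complement
of $\M$. Hence it meets $\partial\M$ exactly once, say at $r=b(\omega)$. The
graph of $b:\mathbb{S} \to (0,\infty)$ corresponds to the compact set
$\partial\M$, so $b$ is continuous. For $r \geqq b(\omega)$ the function
$\delta(c_{\omega}(r))$ increases strictly from $0$ to $\infty$, because
$d\delta(V)>0$ outside $\M$ by Lemma~\ref{lem:C1} and $\M$ is bounded.

Define $\Psi:\T \to \mathbb{R}^{n}$ by $\Psi(W)=0$ and
\[
\Psi(c_{\omega}(r))=
\begin{cases}
\dfrac{r}{b(\omega)}\,\omega & \text{if } r \leqq b(\omega), \\[2ex]
\bigl(1+\delta(c_{\omega}(r))\bigr)\,\omega & \text{if } r \geqq b(\omega).
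\end{cases}
\]
This is a continuous bijection, and hence a homeomorphism by invariance of
domain. For every $t \geqq 0$ it maps $\{\delta \leqq t\}$ onto the closed ball
of radius $1+t$. Lemma~\ref{lem:neighborhood} completes the proof.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:M} and~\ref{thm:MK}]
The analytically finite case was settled in \S\ref{sec:preliminaries}. In the
other case Theorem~\ref{thm:ambient} shows that each $\M_{K}(R_{0})$,
$K \geqq 1$, is the closure of a domain and is homeomorphic to a closed ball of
dimension $2d_{g}$. For $K=1$ the boundary is Lipschitz by
Propositions~\ref{prop:outward} and~\ref{prop:Lipschitz}. For $K>1$ it is the
level set $\{\delta=(\log K)/2\}$, which is a $C^{1}$ hypersurface since
$d\delta$ is continuous and nonzero there by Lemma~\ref{lem:C1}.
\end{proof}

\begin{rem}
The exterior balls of \cite{MS} are also at hand. If $R \in \partial\M$, choose
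$\psi \in N(R)$. For every $t>0$ the open Teichm\"uller ball of radius $t$ about
$r_{R}[\psi](t)$ is disjoint from $\M$ and has $R$ on its boundary.
\end{rem}

\end{document}
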